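\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newenvironment{proof}{\noindent {\sc Proof}.}
                {\phantom{a} \hfill \framebox[2.2mm]{ } \bigskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand\mult{\operatorname{mult}}

\title{Resolvable cycle decompositions \\ of complete equipartite multigraphs \\ via lifting and merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \baselineskip 17pt

\begin{abstract}
We give a short, self-contained proof of a theorem of Bahmanian and \v{S}ajna: every cycle decomposition of $\lambda m K_n$ gives rise to a cycle decomposition of $\lambda K_{n \times m}$ in which each new cycle covers exactly the parts that correspond to the vertices of the old one. The proof has two steps. {\em Lifting} replaces each edge by a perfect matching, and so turns each cycle into a 2-regular graph on the correct vertex set. {\em Merging} then joins the components of these graphs. Detachment is not used, and the only outside result needed is the existence of Euler tours.
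\end{abstract}

\section{Introduction}

We work with finite undirected graphs in which parallel edges are allowed. For positive integers $\lambda$, $m$, and $n$, we write $\lambda K_n$ for the graph on $n$ vertices with $\lambda$ edges between any two of them. The graph $\lambda K_{n \times m}$ has $n$ parts of size $m$, with $\lambda$ edges between any two vertices in different parts and no other edges.

When the edge sets of subgraphs $F_1,\ldots,F_t$ partition the edge set of a graph $\cG$, we speak of a {\em decomposition} of $\cG$ and write $\cG=F_1 \oplus \ldots \oplus F_t$. In a {\em cycle decomposition}, all of these subgraphs are cycles, except that one of them is a 1-factor if all degrees in $\cG$ are odd. As is customary, we list only the cycles.

The cycle lengths that can occur in a cycle decomposition of $K_n$ were determined by Bryant, Horsley, and Pettersson \cite{BHP}, who thereby settled a problem of Alspach. The corresponding result for $\lambda K_n$ is due to Bryant, Horsley, Maenhaut, and Smith \cite{BHMS}. Bahmanian and \v{S}ajna \cite{BS16} carried such results over to complete equipartite multigraphs, by showing that a cycle decomposition of $\lambda m K_n$ yields one of $\lambda K_{n \times m}$ with all lengths multiplied by $m$. In \cite[Theorem 3.2]{BS18}, they showed that the vertex sets of the new cycles can be prescribed as well. This is the main theorem of \cite{BS18}. It implies that resolvability is preserved, and it underlies the applications given there to the Oberwolfach and Hamilton-Waterloo Problems for $\lambda K_{n \times m}$.

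The existing proof uses amalgamation and detachment, a method that originates with Hilton \cite{Hil} and Hilton and Rodger \cite{HR}; see \cite{BR,Bah} for general detachment theorems. In \cite{BS16}, vertices are split off $\lambda m^2 K_n$ one at a time, and a list of conditions on weighted intermediate graphs is maintained. Each step takes two applications of de Werra's theorem on equitable edge colourings, followed by a case analysis for connectivity. The proof in \cite{BS18} then returns to this induction to extract further invariants.

In the present paper, we prove the theorem in full without leaving the graph $\lambda K_{n \times m}$. An explicit construction meets every requirement except connectivity. This is then supplied by one lemma: given two vertices of the same part, the edges at these vertices can be redistributed so that the two vertices share a cycle in all the relevant subgraphs simultaneously.

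The ingredients have precedents. Replacing edges by perfect matchings is the standard construction of a covering graph \cite{GT}. Exchanging edges at two interchangeable vertices is the basis of the switching arguments of Hilton and Johnson \cite{HJ} and of Bryant, Horsley, and Maenhaut \cite{BHM}, and Bryant \cite{Bry} uses a balanced orientation of an auxiliary graph to make such exchanges. Pairing two edges that lead into the same component, and then separating them, is how connectivity is preserved in detachment proofs \cite{BR,BS16}. Closest to our overall plan is the work of Bryant, Herke, Maenhaut, and Smith \cite[Section 2]{BHeMS}. They turn 2-factorizations into Hamilton decompositions by means of {\em connectors}, which are specific small configurations verified case by case. For 2-factorizations, our lemma says that the edges at two twin vertices always form a connector. Our contribution is to observe that this fact, applied to a covering graph, replaces the whole detachment argument.

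After fixing terminology in Section~\ref{sec:term}, we prove the lemma and the theorem in Section~\ref{sec:merge}. The consequences for resolvable decompositions are drawn in Section~\ref{sec:res}, and Section~\ref{sec:final} records what else the proof gives.

\section{Terminology}\label{sec:term}

The number of edges of $\cG$ between vertices $u$ and $v$ is denoted by $\mult_{\cG}(u,v)$. Two distinct vertices $x$ and $y$ are {\em twins} in $\cG$ if they are non-adjacent and $\mult_{\cG}(x,w)=\mult_{\cG}(y,w)$ for every other vertex $w$. For example, any two vertices in one part of $\lambda K_{n \times m}$ are twins.

Subgraphs need not be spanning. Two parallel edges form a cycle of length 2, and a single vertex is a path whose two ends coincide. The {\em cycles} of a 2-regular graph are its connected components.

Loops occur only in the auxiliary graph of Lemma~\ref{lem:merge}, where each contributes 2 to the degree of its vertex. A graph with all degrees even has a {\em balanced orientation}, that is, one in which every vertex has equal indegree and outdegree. To obtain it, direct the edges of each component along an Euler tour.

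\section{Lifting and Merging}\label{sec:merge}

We begin with the merging step.

\begin{lemma}\label{lem:merge}
Let $x$ and $y$ be twins in a graph $\cG=F_1 \oplus \ldots \oplus F_t$, where each $F_i$ is 1-regular or 2-regular, and contains both or neither of $x$ and $y$. Then there is a decomposition $\cG=F_1' \oplus \ldots \oplus F_t'$ such that, for each $i$:
\begin{enumerate}[(i)]
\item if $F_i$ contains neither $x$ nor $y$, then $F_i'=F_i$;
\item if $F_i$ is 1-regular, then $F_i'$ is 1-regular with the same vertex set; and
\item if $F_i$ is 2-regular and contains $x$ and $y$, then $F_i'$ arises from $F_i$ by replacing the one or two cycles that meet $\{x,y\}$ with a single cycle on the same set of vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We define an auxiliary graph $A$ on $V(\cG)-\{x,y\}$. Each $F_i$ containing $x$ and $y$ contributes edges to $A$ as follows.
\begin{itemize}
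\item If $F_i$ is 1-regular, with edges $xu$ and $yv$, then it contributes an edge $uv$.
\item If $F_i$ is 2-regular, delete $x$ and $y$ from the one or two cycles that contain them. Since $x$ and $y$ are non-adjacent, exactly two paths remain. For each path, $F_i$ contributes an edge joining its ends (a loop if the path is a single vertex).
\end{itemize}
In both cases, the contribution of $F_i$ to the degree of a vertex $w$ in $A$ is the number of edges of $F_i$ between $w$ and $\{x,y\}$. Hence
$$\deg_A(w)=\mult_{\cG}(x,w)+\mult_{\cG}(y,w)=2\mult_{\cG}(x,w).$$
Give $A$ a balanced orientation, so that each vertex $w$ has outdegree $\mult_{\cG}(x,w)$ and indegree $\mult_{\cG}(y,w)$.

To obtain $F_i'$ from $F_i$, remove all edges at $x$ and $y$. Then, for each edge that $F_i$ contributed to $A$, directed from $u$ to $v$ say, insert edges $xu$ and $vy$. Over all $i$, a vertex $w$ receives $\mult_{\cG}(x,w)$ edges to $x$ and $\mult_{\cG}(y,w)$ edges to $y$, so the graphs $F_i'$ decompose $\cG$.

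Statements (i) and (ii) are immediate. In (iii), the two paths have been extended to two internally disjoint paths from $x$ to $y$, and these form the required cycle.
\end{proof}

We can now prove the theorem of Bahmanian and \v{S}ajna.

\begin{theo}\label{thm:main}{\rm \cite[Theorem 3.2]{BS18}}
Let $\lambda m K_n$ have vertex set $\ZZ_n$, and let $\lambda K_{n \times m}$ have parts $V_j$, for $j \in \ZZ_n$. For every cycle decomposition $\cD=\{C_1,\ldots,C_k\}$ of $\lambda m K_n$, the graph $\lambda K_{n \times m}$ has a cycle decomposition $\cD'=\{C_1',\ldots,C_k'\}$ with
$$V(C_i')=\bigcup_{j \in V(C_i)} V_j \qquad \mbox{for } i=1,\ldots,k.$$
\end{theo}

\begin{proof}
Both graphs are regular of degree $\lambda m(n-1)$, so $\cD'$ must come with a 1-factor exactly when $\cD$ does. Write $U_i=\bigcup_{j \in V(C_i)} V_j$.

{\sc Step 1: Lifting.} The edges between two parts $V_j$ and $V_{j'}$ decompose into $\lambda m$ perfect matchings. Indeed, label each of the two parts with $\ZZ_m$ and, for every $d \in \ZZ_m$, take $\lambda$ copies of the matching that joins each $a \in V_j$ to $a+d \in V_{j'}$. Assign these matchings bijectively to the $\lambda m$ edges of $\lambda m K_n$ between $j$ and $j'$, and do so for every pair of parts.

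Let $F_i$ be the union of the matchings assigned to the edges of $C_i$. If $\cD$ comes with a 1-factor, let $F_0$ be the union of the matchings assigned to its edges. These graphs form a decomposition of $\lambda K_{n \times m}$ with the following properties:
\begin{description}
\item[(A1)] $F_0$, if present, is a 1-factor;
\item[(A2)] for $i \ge 1$, the graph $F_i$ is 2-regular with vertex set $U_i$; and
\item[(A3)] for $i \ge 1$, every cycle of $F_i$ meets every part contained in $U_i$.
\end{description}
Properties (A1) and (A2) are clear. For (A3), start at any vertex of $F_i$ and follow the matchings in their order around $C_i$; this walk in $F_i$ visits every part contained in $U_i$.

{\sc Step 2: Merging.} Take any decomposition satisfying (A1)--(A3), and suppose that $F_i$ has two distinct cycles for some $i \ge 1$. By (A3), we can choose a vertex $x$ on one and a vertex $y$ on the other so that $x$ and $y$ lie in the same part. These vertices are twins. Each member of the decomposition contains both or neither of them, because its vertex set is a union of parts. We may thus apply Lemma~\ref{lem:merge}.

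The new decomposition satisfies (A1) and (A2). It also satisfies (A3), since in each subgraph the vertex set of a new cycle is a union of vertex sets of old cycles. Moreover, $F_i$ has lost a cycle, and no subgraph has gained one. Hence, after finitely many repetitions, each of $F_1,\ldots,F_k$ is a single cycle, and we take $C_i'=F_i$.
\end{proof}

\section{Resolvable Cycle Decompositions}\label{sec:res}

The applications in \cite{BS18} use Theorem~\ref{thm:main} through the corollary below, which we include for completeness.

A cycle decomposition is {\em $[\alpha_1,\ldots,\alpha_\ell]$-resolvable} if its cycles can be split into $\ell$ classes so that, for each $s$, every vertex is on exactly $\alpha_s$ cycles of class $s$. The {\em type} of a class is the multiset $T$ of its cycle lengths, and $mT$ denotes this multiset with each entry multiplied by $m$. A class of vertex-disjoint cycles forms a {\em 2-factor} if it covers all vertices, an {\em almost 2-factor} if it misses exactly one vertex, and a {\em holey 2-factor} of $\lambda K_{n \times m}$ if it misses exactly one part.

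\begin{cor}{\rm \cite[Corollary 3.3]{BS18}}
For $\cD$ and $\cD'$ as in Theorem~\ref{thm:main}, we have the following.
\begin{enumerate}[(i)]
\item Each $C_i'$ is $m$ times as long as $C_i$.
\item The decomposition $\cD'$ is $[\alpha_1,\ldots,\alpha_\ell]$-resolvable whenever $\cD$ is.
\item If $\cD$ splits into 2-factors of types $T_1,\ldots,T_\ell$, then $\cD'$ splits into 2-factors of types $mT_1,\ldots,mT_\ell$.
\item If $\cD$ splits into almost 2-factors of types $T_1,\ldots,T_\ell$, then $\cD'$ splits into holey 2-factors of types $mT_1,\ldots,mT_\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) holds because $|V(C_i')|=m|V(C_i)|$. For the others, group the cycles $C_i'$ in the same way as the cycles $C_i$. A vertex of $V_j$ is on $C_i'$ exactly when $j$ is on $C_i$, so the two vertices are on equally many cycles in corresponding classes.
\end{proof}

\section{Final Remarks}\label{sec:final}

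Merging changes an edge only by moving one of its ends within a part. Hence the number of edges that a subgraph has between two given parts stays as it was after Step 1. In particular, the 1-factor of $\cD'$ consists of perfect matchings between the parts paired by the 1-factor of $\cD$. This is the additional information used in the proof of \cite[Theorem 5.5]{BS18}.

The detachment statement on which the original proof rests, \cite[Theorem 3.1]{BS18}, now follows from Theorem~\ref{thm:main}. Divide the parts of $\lambda K_{n \times m}$ into non-empty blocks in any way, and identify each block to a single vertex $v$, writing $g(v)$ for its size. Vertices $u$ and $v$ from different parts are then joined by $\lambda g(u)g(v)$ edges. Each $C_i'$ becomes a connected subgraph with $m|E(C_i)|$ edges in which every vertex $v$ has degree $2g(v)$, and the 1-factor becomes a spanning subgraph with degrees $g(v)$. These are the properties asserted there.

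Finally, the proof never uses that all pairs of parts have the same multiplicity. Let $\cG$ be any loopless graph, and let $m\cG$ be obtained by replacing each edge with $m$ parallel edges. With $\mult_{\cG}(j,j')$ in place of $\lambda$ in Step 1, the same argument turns a cycle decomposition of $m\cG$ into one of the graph obtained from $\cG$ by replacing each vertex with $m$ independent vertices and each edge with a copy of $K_{m,m}$. Theorem~\ref{thm:main} is the case $\cG=\lambda K_n$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Bah} A. Bahmanian, Connected fair detachments of hypergraphs I, {\em Combinatorica} {\bf 46} (2026), article 30.

\bibitem{BR} A. Bahmanian and C. A. Rodger, Multiply balanced edge colorings of multigraphs, {\em J. Graph Theory} {\bf 70} (2012), 297--317.

\bibitem{BS16} A. Bahmanian and M. \v{S}ajna, Decomposing complete equipartite multigraphs into cycles of variable lengths: the amalgamation-detachment approach, {\em J. Combin. Des.} {\bf 24} (2016), 165--183.

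\bibitem{BS18} A. Bahmanian and M. \v{S}ajna, Resolvable cycle decompositions of complete multigraphs and complete equipartite multigraphs via layering and detachment, arXiv:1809.09305 (2018).

\bibitem{Bry} D. Bryant, On almost-regular edge colourings of hypergraphs, {\em Electron. J. Combin.} {\bf 23}(4) (2016), \#P4.7.

\bibitem{BHeMS} D. Bryant, S. Herke, B. Maenhaut, and B. R. Smith, Hamilton decompositions of line graphs, arXiv:2012.00988 (2020).

\bibitem{BHM} D. Bryant, D. Horsley, and B. Maenhaut, Decompositions into 2-regular subgraphs and equitable partial cycle decompositions, {\em J. Combin. Theory Ser. B} {\bf 93} (2005), 67--72.

\bibitem{BHMS} D. Bryant, D. Horsley, B. Maenhaut, and B. R. Smith, Decompositions of complete multigraphs into cycles of varying lengths, {\em J. Combin. Theory Ser. B} {\bf 129} (2018), 79--106.

\bibitem{BHP} D. Bryant, D. Horsley, and W. Pettersson, Cycle decompositions V: Complete graphs into cycles of arbitrary lengths, {\em Proc. London Math. Soc.} {\bf 108} (2014), 1153--1192.

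\bibitem{GT} J. L. Gross and T. W. Tucker, Generating all graph coverings by permutation voltage assignments, {\em Discrete Math.} {\bf 18} (1977), 273--283.

\bibitem{Hil} A. J. W. Hilton, Hamiltonian decompositions of complete graphs, {\em J. Combin. Theory Ser. B} {\bf 36} (1984), 125--134.

\bibitem{HJ} A. J. W. Hilton and M. Johnson, An algorithm for finding factorizations of complete graphs, {\em J. Graph Theory} {\bf 43} (2003), 132--136.

\bibitem{HR} A. J. W. Hilton and C. A. Rodger, Hamiltonian decompositions of complete regular $s$-partite graphs, {\em Discrete Math.} {\bf 58} (1986), 63--78.

\end{thebibliography}
}

\end{document}
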